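\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpi}{\boldsymbol{\pi}}

\begin{document}

\title[Hard edge transition for two coupled random matrices]
{A short proof of the hard edge phase transition for products of two coupled random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take two complex Gaussian matrices coupled through a fixed matrix $\Omega$. D.-Z.~Liu showed that
the correlation kernel for the squared singular values of their product has four different hard edge
limits, according to the strength of the coupling. We give a short proof of this theorem, starting
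from the matrix model. The coupling is an exponential tilt, so its normalization constant is the
Laplace transform of the uncoupled product, and this transform determines the joint density. All four
limits are then taken under one double contour integral. The argument also supplies the convergence
estimate needed in the weakly coupled regime, where it applies to coupling matrices with arbitrary
spectrum.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $X_1$ and $X_2$ be complex random matrices of sizes $L\times M$ and $M\times N$, where
$L,M\ge N$, with joint probability density function (PDF)
\begin{equation}\label{model}
P(X_1,X_2)=Z^{-1}\exp\big\{-\alpha\tr(X_1^{}X_1^*+X_2^*X_2^{})+2\re\tr(\Omega X_1X_2)\big\}.
\end{equation}
The parameters are a number $\alpha>0$ and an $N\times L$ matrix $\Omega$ of operator norm less than
$\alpha$. We are concerned with the smallest squared singular values of $X_1X_2$ as $N\to\infty$.

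For $\Omega=0$ the factors are independent. The joint PDF of the squared singular values was then
found by Akemann, Ipsen and Kieburg \cite{AIK}, and its hard edge limit, a Meijer G-kernel, by
Kuijlaars and Zhang \cite{KZ}. The model with scalar $\Omega$ comes from Osborn's work on Quantum
Chromodynamics \cite{Os}. Akemann and Strahov \cite{AS1,AS2} solved it and discovered a crossover from
the Meijer G-kernel to the Bessel kernel. Liu \cite{Liu} treated general $\Omega$ and obtained the
four limits of Theorem \ref{hard} below. Akemann, Checinski, Liu and Strahov \cite{ACLS} later added
a covariance matrix to one factor.

In \cite{Liu} one first computes the joint law of the singular values of $X_2$ and of $X_1X_2$. This
takes a reduction to square matrices, three further Jacobians, and both the
Harish-Chandra--Itzykson--Zuber and the Berezin--Karpelevich integrals. The singular values of $X_2$
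are then integrated out. The paper \cite{ACLS} passes through the same joint law. For weak coupling,
\cite{Liu} expands the kernel into a fourfold integral and, after several contour deformations, takes
the limit of the inner two integrals. Passage to the limit under the outer two is not addressed
there, and for some dimensions the resulting integral diverges; see Remark \ref{diverge}.

The proof below is shorter for two reasons. First, the law of $X_1X_2$ under \eqref{model} is an
exponential tilt of its law at $\Omega=0$. The Laplace transform of the latter is the Gaussian
integral that gives $Z$. We can therefore verify the joint PDF by comparing two Laplace transforms,
with one group integral and no Jacobian. The one-dimensional integral used in that comparison also
yields the kernel. Second, one double integral serves for all four limits. In three regimes its
contours are fixed circles. In the remaining one we pin a contour at the branch point of the Bessel
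function, and an elementary inequality gives dominated convergence.

Several ingredients have precedents. Invariant ensembles were studied through their spherical
transforms by Kuijlaars and Rom\'an \cite{KR} and, for rectangular matrices, by F\"orster, Kieburg
and K\"osters \cite{FKK}. Lagrange interpolation is the usual route to a double contour integral, and
we use it as in \cite{Liu}; see Claeys and Zhang \cite{CZ} for a general class of such kernels. The
choice of an outer contour for the function $I_\kappa$ is made in \cite{ACLS}, where a twofold
integral for the weak coupling kernel is also given. A contour through an essential singularity is
used for the Bessel kernel in \cite{CZ}. Our treatment of the three regimes with fixed circles is in
substance that of \cite{Liu}. No result on coupled or independent matrix products is assumed.

The next subsection states the results. The joint PDF is derived in Sect.~\ref{secpdf}, the kernel
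in Sect.~\ref{seckernel}, and the four limits in Sect.~\ref{sechard}, which completes the proof.
Sect.~\ref{secfirst} comments on the first limiting kernel.

\subsection{Main results}

Write $\nu=M-N$, $\kappa=L-N$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. If $\delta_1,\dots,\delta_N$ are
the singular values of $\Omega$, put
\[
a_l=\delta_l^2/\alpha^2\in[0,1),\qquad p_l=1-a_l\in(0,1].
\]
It is convenient to normalize the modified Bessel functions as
\begin{equation}\label{phipsi}
\varphi(z)=2z^{\kappa/2}K_\kappa(2\sqrt z),\qquad
\psi(z)=z^{-\kappa/2}I_\kappa(2\sqrt z)=\sum_{n=0}^\infty\frac{z^n}{n!\,(n+\kappa)!}.
\end{equation}
Thus $\psi$ is entire, and $\varphi$ is analytic off $(-\infty,0]$ with at worst a logarithmic
singularity at $0$. We have the classical representations \cite[Chapter 10]{NIST}
\begin{equation}\label{reps}
\varphi(z)=\int_0^\infty t^{\kappa-1}e^{-t-z/t}\,dt\quad(\re z>0),\qquad
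\psi(z)=\frac1{2\pi i}\oint_{|s|=1}s^{-\kappa-1}e^{s+z/s}\,ds .
\end{equation}
All closed contours are simple and counterclockwise. For $x>0$, define $f_k(x)$ by the Taylor
expansion $\varphi((1-u)x)=\sum_{k\ge0}f_k(x)u^k$. By \eqref{reps},
\begin{equation}\label{fk}
f_k(x)=\frac1{k!}\int_0^\infty t^{\kappa-1}\Big(\frac xt\Big)^ke^{-t-x/t}\,dt
=\frac{2}{k!}\,x^{(k+\kappa)/2}K_{k-\kappa}(2\sqrt x).
\end{equation}

The following three statements are Proposition 1.1, Theorem 1.2 and Theorem 1.3 of \cite{Liu}. To
recover the notation used there, note that
\begin{multline*}
\Big(\frac yx\Big)^{\kappa/2}\varphi((1-u)x)\,\psi((1-v)y)\\
=2K_{-\kappa}\big(2\sqrt{(1-u)x}\big)\,I_\kappa\big(2\sqrt{(1-v)y}\big)
\Big(\frac{1-u}{1-v}\Big)^{\kappa/2}.
\end{multline*}

\begin{prop}\label{pdf}
If the $\delta_l$ are distinct, the squared singular values of $\alpha X_1X_2$ have the joint PDF
\begin{equation}\label{jpdf}
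\frac{(p_1\cdots p_N)^M}{N!\,\Delta(a)}\,
\det\big[\psi(a_ix_j)\big]_{i,j=1}^N\,\det\big[f_{\nu+i-1}(x_j)\big]_{i,j=1}^N
\end{equation}
on $(0,\infty)^N$.
\end{prop}

\begin{theorem}\label{kernel}
For all $\delta_1,\dots,\delta_N\in[0,\alpha)$, the squared singular values of $X_1X_2$ form a
determinantal point process with correlation kernel
\begin{equation}\label{KN}
K_N(x,y)=\Big(\frac yx\Big)^{\kappa/2}\frac{\alpha^2}{(2\pi i)^2}\oint du\oint dv\,
\frac{\varphi(\alpha^2(1-u)x)\,\psi(\alpha^2(1-v)y)}{u-v}\,\frac{R(u)}{R(v)},
\end{equation}
where $R(u)=u^{-M}\prod_{l=1}^N(u-p_l)$. The $u$-contour surrounds $0$ and avoids $[1,\infty)$, and
the $v$-contour surrounds $p_1,\dots,p_N$. Any two disjoint contours of this kind give the same value.
\end{theorem}

For the limits we fix nonnegative integers $\nu,\kappa,m$ and assume that
\begin{equation}\label{rank}
\alpha=\frac{1+\mu}{2\mu},\qquad \delta_{m+1}=\dots=\delta_N=\frac{1-\mu}{2\mu},\qquad
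\mu=\mu_N\in(0,1].
\end{equation}
The first limiting kernel is built from the Bessel kernel
\[
K^{(\mathrm{Bes})}_\nu(x,y)=
\frac{J_\nu(\sqrt x)\sqrt y\,J_\nu'(\sqrt y)-J_\nu(\sqrt y)\sqrt x\,J_\nu'(\sqrt x)}{2(x-y)} .
\]
In terms of the entire function $B(X,Y)=4(X/Y)^{\nu/2}K^{(\mathrm{Bes})}_\nu(4Y,4X)$, it is
\begin{equation}\label{KI}
K_{\mathrm I}(\xi,\eta)=\lim_{\eps\downarrow0}\Big(\frac\eta\xi\Big)^{\kappa/2}\frac1{2\pi i}
\int_0^\infty dt\oint_{|s|=1}ds\;t^{\kappa-1}s^{-\kappa-1}e^{s-t-\eps\xi/t}\,
B\Big(\frac\xi t,\frac\eta s\Big).
\end{equation}
The existence of this limit is proved along with the theorem. For the other three kernels, let
$\tau\ge0$ and $\bpi=(\pi_1,\dots,\pi_m)$, and set
\[
E_{\tau,\bpi}(u)=u^{-\nu-m}e^{-\tau/u}\prod_{l=1}^m(u-\pi_l).
\]
Then
\begin{align}
K_{\mathrm{II}}(\tau;\xi,\eta)&=\frac{(\eta/\xi)^{\kappa/2}}{(2\pi i)^2}\oint du\oint dv\,
\frac{\varphi((1-u)\xi)\,\psi((1-v)\eta)}{u-v}\,\frac{E_{\tau,\bpi}(u)}{E_{\tau,\bpi}(v)},
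\label{KII}\\
K_{\mathrm{III}}(\xi,\eta)&=\frac1{2(\xi\eta)^{1/4}}\frac1{(2\pi i)^2}\oint du\oint dv\,
\frac{e^{\sqrt\xi\,u-\sqrt\eta\,v}}{u-v}\,\frac{E_{1,\bpi}(u)}{E_{1,\bpi}(v)},\label{KIII}\\
K_{\mathrm{IV}}(\xi,\eta)&=K_{\mathrm{II}}(0;\xi,\eta).\label{KIV}
\end{align}
The contours are circles $|u|=r_2$ and $|v|=r_1$ with $r_2>r_1>\max\{0,\pi_1,\dots,\pi_m\}$. In
\eqref{KII} and \eqref{KIV} we have $\pi_l<1$ and take $r_2<1$.

\begin{theorem}[Hard edge limits]\label{hard}
Assume \eqref{rank}, and let $\delta_1,\dots,\delta_m\in[0,\alpha)$ depend on $N$. As $N\to\infty$,
each limit below is uniform for $\xi,\eta$ in compact subsets of $(0,\infty)$.
\begin{itemize}
\item[(i)] If $\mu N\to\infty$, then
\[
\frac\mu N K_N\Big(\frac\mu N\xi,\frac\mu N\eta\Big)\to K_{\mathrm I}(\xi,\eta).
\]
\item[(ii)] If $\mu N\to\tau/4>0$ and $p_l\to\pi_l\in(0,1)$ for $l\le m$, then
\[
\alpha^{-2}K_N(\alpha^{-2}\xi,\alpha^{-2}\eta)\to K_{\mathrm{II}}(\tau;\xi,\eta).
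\]
\item[(iii)] If $\mu N\to0$ and $p_l=4\mu N\pi_l$ with $\pi_l\in(0,\infty)$ for $l\le m$, then
\[
e^{\frac\alpha N(\sqrt\xi-\sqrt\eta)}\frac1{4N^2}K_N\Big(\frac\xi{4N^2},\frac\eta{4N^2}\Big)
\to K_{\mathrm{III}}(\xi,\eta).
\]
\item[(iv)] If $\mu N\to0$, $m\ge1$ and $p_l\to\pi_l\in(0,1)$ for $l\le m$, then
\[
4\mu^2K_N(4\mu^2\xi,4\mu^2\eta)\to K_{\mathrm{IV}}(\xi,\eta).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{Liu} the kernel \eqref{KI} is written with $\eps=0$. Whenever that integral converges at
$t=0$, even conditionally, the two definitions agree by Abel's theorem for Laplace integrals in the
variable $1/t$. Sect.~\ref{secfirst} shows that it need not converge, and that \eqref{KI} is in every
case the Meijer G-kernel with which $K_{\mathrm I}$ is identified in \cite[Proposition 5.1]{Liu}.
\end{remark}

\begin{remark}\label{general}
Our proof of Part (i) does not need \eqref{rank}. For any sequence of parameters $\alpha,\Omega$ with
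$S=p_1+\dots+p_N\to\infty$, it gives
\[
\frac1{\alpha^2S}K_N\Big(\frac\xi{\alpha^2S},\frac\eta{\alpha^2S}\Big)\to K_{\mathrm I}(\xi,\eta).
\]
\end{remark}

\section{Joint density of the coupled product}\label{secpdf}

We quote one group integral, that of Berezin and Karpelevich \cite{BK}; see also \cite{GW,JSV}. Let
$D_x$ be the $L\times N$ diagonal matrix with entries $\sqrt{x_1},\dots,\sqrt{x_N}$, where the $x_j$
are distinct. Let $A$ be an $N\times L$ matrix with distinct squared singular values $b_1,\dots,b_N$.
Then, for the Haar probability measures,
\begin{equation}\label{BKint}
\int_{U(L)}\int_{U(N)}e^{2\re\tr(AUD_xV)}\,dV\,dU
=c\,\frac{\det[\psi(b_ix_j)]_{i,j=1}^N}{\Delta(b)\Delta(x)},
\end{equation}
where $c=\prod_{j=0}^{N-1}j!\,(j+\kappa)!$.

We also need one integral on the half-line. Substituting $x=tr$ in \eqref{fk} gives
$\int_0^\infty x^nf_k(x)\,dx=(n+\kappa)!\,(n+k)!/k!$. Summing against the series \eqref{phipsi}, we get
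\begin{equation}\label{pair}
\int_0^\infty f_k(x)\,\psi(bx)\,dx=\sum_{n=0}^\infty\binom{n+k}{k}b^n=(1-b)^{-k-1},\qquad 0\le b<1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pdf}]
Replacing $X_i$ by $\sqrt\alpha X_i$ and $\Omega$ by $\Omega/\alpha$, we may assume $\alpha=1$. Let
$P_\Omega$ denote the law of the matrix $Y=X_1X_2$.

\textbf{Step 1: Laplace transform.} Let $\Omega=0$ and $\|A\|<1$. Given $X_2$, the variable
$\tr(AX_1X_2)$ is a centered complex Gaussian of variance $\tr(X_2^{}AA^*X_2^*)$. The $M$ rows of
$X_2$ are independent standard complex Gaussian vectors, so
\begin{equation}\label{laplace}
\int e^{2\re\tr(AY)}P_0(dY)=\mathbb E\,e^{\tr(X_2^{}AA^*X_2^*)}=\prod_{j=1}^N(1-b_j)^{-M}.
\end{equation}

\textbf{Step 2: The uncoupled law.} Consider the signed measure
\[
\rho(dx)=\frac1{c\,N!}\,\Delta(x)\det[f_{\nu+i-1}(x_j)]_{i,j=1}^N\,dx
\]
on $(0,\infty)^N$. Let $Q$ be the image of $\rho(dx)\,dU\,dV$ under the map
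$(x,U,V)\mapsto UD_xV$. Each $f_k$ is integrable, and by \eqref{fk} it is $O(e^{-2\theta\sqrt x})$ at
infinity for every $\theta<1$. Since $|\tr(AUD_xV)|\le\|A\|\sum_j\sqrt{x_j}$, the Laplace transform
of $Q$ converges absolutely for $\|A\|<1$. We evaluate it by \eqref{BKint}, \eqref{pair} and
Andr\'eief's identity $\int\det[g_i(x_j)]\det[h_i(x_j)]\,dx=N!\det[\int g_ih_j]$. For distinct $b_j$,
\[
\int e^{2\re\tr(AY)}Q(dY)=\frac{\det[(1-b_j)^{-\nu-i}]_{i,j=1}^N}{\Delta(b)}
=\prod_{j=1}^N(1-b_j)^{-\nu-N},
\]
the last step being the Vandermonde determinant in the variables $(1-b_j)^{-1}$. By continuity this
agrees with \eqref{laplace} for all $\|A\|<1$. A finite signed measure is determined by its Laplace
transform when that transform converges absolutely near the origin. Hence $P_0=Q$.

\textbf{Step 3: Tilting.} By \eqref{model} and \eqref{laplace},
\[
P_\Omega(dY)=(p_1\cdots p_N)^Me^{2\re\tr(\Omega Y)}Q(dY).
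\]
Write $Y=UD_xV$ and integrate out $U$ and $V$ by \eqref{BKint} with $A=\Omega$. The result is
\eqref{jpdf}.
\end{proof}

\section{Double integral for the correlation kernel}\label{seckernel}

Recall the basic fact on biorthogonal ensembles \cite[Proposition 2.2]{Bo}. A PDF proportional to
$\det[F_i(x_j)]\det[G_i(x_j)]$, with $\int F_iG_j=\delta_{ij}$, defines a determinantal point process
with kernel $\sum_jF_j(x)G_j(y)$.

\begin{proof}[Proof of Theorem \ref{kernel}]
By scaling we may again take $\alpha=1$. Suppose first that the $p_l$ are distinct, and put
\[
r_j(u)=\Big(\frac{p_j}u\Big)^M\prod_{l\ne j}\frac{u-p_l}{p_j-p_l},\qquad
F_j(x)=\frac1{2\pi i}\oint\varphi((1-u)x)\,r_j(u)\,du .
\]
The function $r_j$ is a linear combination of the powers $u^{-k-1}$ with $\nu\le k<M$, and $F_j$ is
the same combination of the $f_k$. So \eqref{pair} gives
\[
\int_0^\infty F_j(x)\,\psi(a_ix)\,dx=r_j(p_i)=\delta_{ij}.
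\]
In particular the $F_j$ form a basis of the span of $f_\nu,\dots,f_{M-1}$, and
$\sum_jF_j(x)\psi(a_jy)$ is a correlation kernel for \eqref{jpdf}. Multiplying it by
$(y/x)^{\kappa/2}$ does not change the correlation functions.

Now evaluate the $v$-integral in \eqref{KN} by residues. The residue of $R(u)/((u-v)R(v))$ at
$v=p_j$ is $r_j(u)$, so these poles produce exactly the kernel just found. If the $v$-contour
encloses the $u$-contour, there is one more pole, at $v=u$. Its residue
$-\varphi((1-u)x)\psi((1-u)y)$ is analytic inside the $u$-contour and integrates to zero.

Finally, the law \eqref{model} is continuous in $\Omega$ in total variation, and \eqref{KN} is
continuous in the $p_l$. The theorem therefore extends to coinciding $p_l$.
\end{proof}

\section{Hard edge limits}\label{sechard}

\begin{proof}[Proof of Theorem \ref{hard}]
Let $\eps=\eps_N>0$ and
\[
R_N(u)=u^{-\nu}\prod_{l=1}^N\Big(1-\frac{\eps p_l}u\Big).
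\]
After the substitution $u\mapsto u/\eps$, $v\mapsto v/\eps$ in \eqref{KN}, the rescaled kernel
$\mathcal K_N(\xi,\eta)=\eps\alpha^{-2}K_N(\eps\alpha^{-2}\xi,\eps\alpha^{-2}\eta)$ becomes
\begin{equation}\label{scaled}
\mathcal K_N(\xi,\eta)=\frac{(\eta/\xi)^{\kappa/2}}{(2\pi i)^2}\oint du\oint dv\,
\frac{\varphi((\eps-u)\xi)\,\psi((\eps-v)\eta)}{u-v}\,\frac{R_N(u)}{R_N(v)}.
\end{equation}
The $u$-contour surrounds $0$ and avoids $[\eps,\infty)$, and the $v$-contour surrounds the points
$\eps p_l$. Under \eqref{rank} we have $p_l=p:=4\mu/(1+\mu)^2$ for $l>m$. We choose $\eps$ as follows.
\[
\begin{array}{c|cccc}
\text{Part}&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\ \hline
\eps&1/(Np)\to0&1&1/(4\mu N)\to\infty&1\\
\lim N\eps p&1&\tau&1&0\\
\lim \eps p_l\ \ (l\le m)&0&\pi_l&\pi_l&\pi_l\\
\lim R_N&E_{1,\mathbf 0}&E_{\tau,\bpi}&E_{1,\bpi}&E_{0,\bpi}
\end{array}
\]
The last row follows from the two above it and $(1-z/N)^N\to e^{-z}$. It holds locally uniformly on
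$\mathbb C\setminus\{0\}$.

\textbf{Parts (ii) and (iv).} For large $N$ the circles in \eqref{KII} may be used in
\eqref{scaled}, and on them the integrand converges uniformly. This is Part (ii). In Part (iv) the
left-hand side equals $\lambda\mathcal K_N(\lambda\xi,\lambda\eta)$ with $\lambda=(1+\mu)^2\to1$, so
the same argument applies.

\textbf{Part (iii).} Use the circles in \eqref{KIII} and put $\lambda=(1+\mu)^2\eps$. Then
$\lambda\eps\alpha^{-2}=1/(4N^2)$, so the left-hand side is
$e^{\frac\alpha N(\sqrt\xi-\sqrt\eta)}\lambda\mathcal K_N(\lambda\xi,\lambda\eta)$. The functions
$\varphi$ and $\psi$ are now evaluated at $z=\lambda(\eps-u)\xi$ and $z'=\lambda(\eps-v)\eta$. Since
$2\sqrt{\lambda\eps}=2(1+\mu)\eps=\alpha/N$,
\[
2\sqrt z=\frac\alpha N\sqrt\xi\,\sqrt{1-u/\eps}=\frac\alpha N\sqrt\xi-\sqrt\xi\,u+o(1),
\]
and similarly for $z'$. The large argument asymptotics \cite[\S10.40]{NIST} read
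\[
\varphi(z)\sim\sqrt\pi\,z^{\kappa/2-1/4}e^{-2\sqrt z},\qquad
\psi(z)\sim\frac1{2\sqrt\pi}\,z^{-\kappa/2-1/4}e^{2\sqrt z},\qquad |\arg z|\le\frac\pi2 .
\]
Together with $\lambda/\sqrt{\lambda\eps}=1+\mu\to1$ they give, uniformly on the two circles,
\[
e^{\frac\alpha N(\sqrt\xi-\sqrt\eta)}\,\lambda\Big(\frac\eta\xi\Big)^{\kappa/2}\varphi(z)\psi(z')
\to\frac{e^{\sqrt\xi\,u-\sqrt\eta\,v}}{2(\xi\eta)^{1/4}} .
\]
This proves Part (iii).

\textbf{Part (i).} Here $\eps\alpha^{-2}=\mu/N$, so the left-hand side is $\mathcal K_N(\xi,\eta)$.
Write $E(u)=E_{1,\mathbf 0}(u)=u^{-\nu}e^{-1/u}$. The branch point $\eps$ now approaches the pole at
$0$, and no fixed circle separates them. Instead, let $\mathcal S$ be the boundary of the sector
\[
\{re^{i\theta}:0<r<1,\ \pi/4<\theta<7\pi/4\}.
\]
For $\eps<1/2$ the curve $\eps+\mathcal S$ surrounds $0$, lies in $|u|<3/2$, and meets
$[\eps,\infty)$ only at its corner $\eps$. The singularity of $\varphi$ there is at worst
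logarithmic, so we may take $u=\eps+w$ with $w\in\mathcal S$, and $|v|=2$.

The factor $\varphi((\eps-u)\xi)=\varphi(-w\xi)$ no longer depends on $N$, and it is
$O(1+|\log|w||)$ uniformly in $\xi$. The rest of the integrand in \eqref{scaled} converges for each
$w\ne0$, uniformly in $v$ and $\eta$. It is uniformly bounded once we bound $R_N(u)$ on the two
straight sides of $\eps+\mathcal S$. On these sides $\re u\ge\eps$ and $\re u\ge|u|/2$. Hence, for
$0<q\le\eps$,
\[
\Big|1-\frac qu\Big|^2=1-\frac{q\,(2\re u-q)}{|u|^2}\le1-\frac q{2|u|}\le e^{-q/(2|u|)} .
\]
Take $q=\eps p_l$ and multiply over $l$. As $\sum_l\eps p_l\to1$, for large $N$ we get
$|R_N(u)|\le|u|^{-\nu}e^{-1/(8|u|)}$, which is bounded. By dominated convergence,
\begin{equation}\label{limit}
\mathcal K_N(\xi,\eta)\to\frac{(\eta/\xi)^{\kappa/2}}{(2\pi i)^2}\oint_{\mathcal S}du
\oint_{|v|=2}dv\,\frac{\varphi(-u\xi)\,\psi(-v\eta)}{u-v}\,\frac{E(u)}{E(v)}
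\end{equation}
uniformly on compact sets. We used only $\eps\to0$ and $\sum_l\eps p_l\to1$, which already imply
$R_N\to E$. The choice $\eps=1/S$ therefore covers Remark \ref{general} as well.

It remains to recognize \eqref{limit} as $K_{\mathrm I}$. We use the contour integral for the Bessel
kernel (cf.\ \cite{DF}),
\begin{equation}\label{bessel}
B(X,Y)=\frac1{(2\pi i)^2}\oint_{|u|=\eps/2}du\oint_{|v|=2}dv\,\frac{e^{Xu-Yv}}{u-v}\,
\frac{E(u)}{E(v)} .
\end{equation}
To check it, insert
\begin{equation}\label{split}
\frac1{u-v}\,\frac{E(u)}{E(v)}=\frac{(v/u)^\nu}{u-v}
+\frac{v^{\nu-1}}{u^{\nu+1}}\int_0^1e^{r/v-r/u}\,dr .
\end{equation}
The first term leaves a multiple of $\oint e^{(X-Y)u}du=0$. By the power series of $J_\nu$, the
second gives $(X/Y)^{\nu/2}\int_0^1J_\nu(2\sqrt{rX})J_\nu(2\sqrt{rY})\,dr$, which is $B(X,Y)$ by
Lommel's integral \cite[\S10.22]{NIST}.

Substitute \eqref{bessel} into \eqref{KI}. Since $\re(\eps-u)\ge\eps/2$, Fubini's theorem applies,
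and \eqref{reps} evaluates the integrals over $t$ and $s$. The expression under the limit in
\eqref{KI} becomes
\[
\frac{(\eta/\xi)^{\kappa/2}}{(2\pi i)^2}\oint_{|u|=\eps/2}du\oint_{|v|=2}dv\,
\frac{\varphi((\eps-u)\xi)\,\psi(-v\eta)}{u-v}\,\frac{E(u)}{E(v)} .
\]
Move $u$ to $\eps+\mathcal S$ as before. On the straight sides $|E(u)|\le|u|^{-\nu}e^{-1/(2|u|)}$, so
as $\eps\downarrow0$ this also tends to the right-hand side of \eqref{limit}. Thus the limit
\eqref{KI} exists and equals $\lim\mathcal K_N$. The proof is complete.
\end{proof}

\section{On the first limiting kernel}\label{secfirst}

This section is not used in the proof above. It confirms that \eqref{KI} is the expected kernel and
explains the role of $\eps$. Consider the Meijer G-functions
\begin{align*}
g_1(z)&=G^{1,0}_{0,3}\Big(\genfrac{}{}{0pt}{}{-}{0,-\nu,-\kappa}\,\Big|\,z\Big)
=\sum_{n=0}^\infty\frac{(-z)^n}{n!\,(n+\nu)!\,(n+\kappa)!},\\
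g_2(z)&=G^{2,0}_{0,3}\Big(\genfrac{}{}{0pt}{}{-}{\nu,\kappa,0}\,\Big|\,z\Big)
=\frac1{2\pi i}\int_{\re\zeta=1/2}\frac{\Gamma(\zeta+\nu)\Gamma(\zeta+\kappa)}{\Gamma(1-\zeta)}
\,z^{-\zeta}\,d\zeta .
\end{align*}
The integral in the next statement is the Meijer G-kernel of \cite[Theorem 5.3]{KZ}.

\begin{prop}
For all $\nu,\kappa\ge0$ and $\xi,\eta>0$,
\[
K_{\mathrm I}(\xi,\eta)=\Big(\frac\eta\xi\Big)^{\kappa/2}\int_0^1g_1(r\eta)\,g_2(r\xi)\,dr .
\]
\end{prop}

\begin{proof}
Insert \eqref{split} into \eqref{limit} and integrate over $v$. The first term leaves a multiple of
$\oint_{\mathcal S}\varphi(-u\xi)\psi(-u\eta)\,du$, which vanishes by Cauchy's theorem. The second
term gives
\[
K_{\mathrm I}(\xi,\eta)=\Big(\frac\eta\xi\Big)^{\kappa/2}\int_0^1g_1(r\eta)
\bigg[\frac{r^\nu}{2\pi i}\oint_{\mathcal S}\varphi(-u\xi)\,e^{-r/u}\frac{du}{u^{\nu+1}}\bigg]dr .
\]
The interchange is allowed because $\int_0^1r^\nu|u^{-\nu-1}e^{-r/u}|\,dr$ is bounded on
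$\mathcal S$. By \eqref{reps}, the Mellin transform of $\varphi$ is $\Gamma(\zeta)\Gamma(\zeta+\kappa)$.
Its inversion integral over $\re\zeta=1/2$ converges absolutely for $|\arg z|\le3\pi/4$, and we insert
it for $\varphi(-u\xi)$. The substitution $u\mapsto-r/u$ turns $\mathcal S$ into a Hankel contour with
reversed orientation, so
\[
\frac{r^\nu}{2\pi i}\oint_{\mathcal S}(-u)^{-\zeta}e^{-r/u}\frac{du}{u^{\nu+1}}
=\frac{(-1)^\nu r^{-\zeta}}{\Gamma(1-\zeta-\nu)}
=\frac{\Gamma(\zeta+\nu)\,r^{-\zeta}}{\Gamma(\zeta)\Gamma(1-\zeta)} .
\]
The bracket therefore equals $g_2(r\xi)$.
\end{proof}

\begin{remark}\label{diverge}
Set $\eps=0$ in \eqref{KI} and integrate over $s$. By the large argument asymptotics of $J_\nu$ and
$J_\nu'$, the remaining integrand is, as $t\downarrow0$ and up to a positive factor independent of $t$,
\[
t^{\kappa-\nu/2-1/4}\Big(g_1(\eta)\sin\big(2\sqrt{\xi/t}-\tfrac{\nu\pi}2-\tfrac\pi4\big)
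+O(\sqrt t)\Big).
\]
Suppose $g_1(\eta)\ne0$. Then the integral converges absolutely only for $\nu\le2\kappa+1$. A
half-period of the sine near $t$ contributes an amount of order $t^{\kappa-\nu/2+5/4}$, so for
$\nu\ge2\kappa+3$ the integral diverges. In that range a summation convention such as \eqref{KI} is
needed to state Part (i).
\end{remark}

\end{document}
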